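\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\def\CC{{\cal C}}

\begin{document}

\title{Entanglement Loss and Boundary Renormalization Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boundary conditions affect the entanglement of the vacuum even in domains which do not touch the boundary. For a free scalar field on a segment we prove that every R\'enyi entropy $S_\alpha$, $0<\alpha\le\infty$, of a centred interval decreases strictly along every non-trivial boundary renormalization group trajectory with a normalizable vacuum, and that it is convex in the running couplings. For Robin conditions the interval may be arbitrary. The results hold at any volume, mass and lattice spacing, and follow from a family of inequalities for the entanglement spectrum. We also compute exactly the entropic $g$-function of the Robin flow on the half-line.
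\end{abstract}

\section{Introduction}

A boundary condition which contains a length scale makes the vacuum of a massless field change under dilations. The resulting boundary renormalization group flow is one of the simplest settings in which to ask whether a change of scale destroys entanglement. Asorey and Mu\~noz-Casta\~neda \cite{amc} studied this question for a free scalar field on a segment with general boundary conditions. They proposed a second law for the boundary and entanglement entropies by comparing their values at the fixed points. From the leading logarithmic term they also concluded that the entanglement of an interval centred in the segment does not depend on the boundary condition.

Two general $g$-theorems are available. The first concerns the thermal boundary entropy \cite{affleck,friedan,cuomo}. The second states that, for a conformal theory on the half-line with a relevant boundary perturbation, the von Neumann entropy of $(0,l)$ minus $\frac c6\log l$ does not increase with $l$ \cite{cst,harper}. Its proofs combine relativistic causality with the monotonicity of relative entropy or with strong subadditivity. They do not cover the flow in a finite volume, intervals detached from the boundary, or R\'enyi entropies. For the latter a decrease was proposed in \cite{zhou} from fixed point values and numerical data, in the spirit of \cite{latorre}. It is known for the mass flow of half an infinite homogeneous harmonic chain, whose spectrum is explicit \cite{arias}, but it is not a general property of renormalization \cite{swingle}. Monotonicity in a Robin coupling is also known in higher dimensions for an entangling plane orthogonal to the boundary \cite{berthiere}.

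In this paper we prove the second law in the finite system of \cite{amc}, at every point of the flow and for every R\'enyi index. The entropy of the centred interval turns out to be a strictly decreasing and convex function of the boundary couplings, so only its leading logarithm is independent of them. We then obtain the whole crossover of the boundary entropy on the half-line.

\section{Boundary Conditions and Renormalization Group Flow}

Consider a real non-compact scalar field of mass $m\ge0$ on $[0,L]$. A real selfadjoint boundary condition is specified by a subspace of allowed boundary values and a quadratic form $Q$ on it. The Hamiltonian is
\begin{equation}
H=\frac12\int_0^L\left(\pi^2+\varphi'^2+m^2\varphi^2\right)dx+\frac12\,Q\big(\varphi(0),\varphi(L)\big).
\end{equation}
Consistency requires $-\Delta\ge0$ for every $L$ \cite{amc,amc2}. Linear functions with given boundary values have gradient energy $O(1/L)$, so this is equivalent to $Q\ge0$. Diagonalising $Q$, all consistent conditions are given by
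\begin{equation}
Q=h_1\big(\varphi(0)\cos\theta+\varphi(L)\sin\theta\big)^2+h_2\big(\varphi(L)\cos\theta-\varphi(0)\sin\theta\big)^2,
\label{Q}
\end{equation}
with $|\theta|\le\pi/4$ and $h_1,h_2\in[0,\infty]$. An infinite coupling forces the corresponding combination to vanish. Robin conditions correspond to $\theta=0$.

The couplings are inverse lengths. A dilation of all lengths by $e^t$ is therefore equivalent to
\begin{equation}
h_i\to e^t h_i,\qquad \theta\to\theta,\qquad m\to e^tm .
\label{flow}
\end{equation}
The fixed boundary conditions are Neumann ($h_1=h_2=0$), Dirichlet ($h_1=h_2=\infty$) and quasi-periodic (one coupling zero and the other infinite). The flow runs from Neumann in the ultraviolet to Dirichlet in the infrared. In \cite{amc} the trajectories are written with the opposite orientation.

For $m=0$ we assume $Q(1,1)>0$, a condition preserved by the flow. Otherwise the constant field is a zero mode and there is no normalizable vacuum.

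We regularise the theory on an even number $N$ of sites with spacing $\epsilon=L/N$. Then $\epsilon H=\frac12p^Tp+\frac12\phi^TK\phi$, with $K>0$ given by
\begin{equation}
\phi^TK\phi=\sum_{i=1}^{N-1}(\phi_{i+1}-\phi_i)^2+\epsilon^2m^2\sum_{i=1}^N\phi_i^2+\epsilon\,Q(\phi_1,\phi_N).
\label{lattice}
\end{equation}
The dilation acts on $\epsilon$ too. It leaves $N$ and the set $A$ of sites of the entanglement domain unchanged, so the conformal logarithm does not run. We assume that each piece into which the endpoints of $A$ cut the segment contains at least two sites.

We call a \emph{ring} any system of oscillators on a cycle with
\begin{equation}
K={\rm diag}(v)-W>0,
\label{ring}
\end{equation}
where $W$ is symmetric, has non-negative entries and vanishes except between nearest neighbours. An open chain is a ring with one vanishing bond. In each of the following cases (\ref{lattice}) is equivalent to a ring in which $A$ consists of consecutive sites and the running couplings enter only through $v$.

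\medskip
a) \emph{Any boundary condition, and the centred interval $(L/2-l/2,L/2+l/2)$.}

b) \emph{Robin conditions, and any interval.}

c) \emph{Conditions which impose $\varphi(L)=c\,\varphi(0)$ with $c>0$, and any interior interval.}
\medskip

Case b) is immediate. In case c) the two end sites merge into one oscillator. It closes the chain with two bonds of the right sign and carries the finite coupling. In case a) we set, for $i\le N/2$,
\begin{equation}
\chi_i=\phi_i\cos\theta+\phi_{N+1-i}\sin\theta,\qquad
\chi_{N+1-i}=\phi_{N+1-i}\cos\theta-\phi_i\sin\theta .
\label{rot}
\end{equation}
This rotation acts separately on $A$ and on its complement $B$, and so preserves their entanglement. It turns $Q$ into $h_1\chi_1^2+h_2\chi_N^2$. The rest of (\ref{lattice}) keeps its form, except for the central bond, which becomes
\[
\big[(\cos\theta+\sin\theta)\chi_{N/2+1}-(\cos\theta-\sin\theta)\chi_{N/2}\big]^2 .
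\]
We obtain an open chain with $W_{N/2,N/2+1}=\cos2\theta\ge0$. An infinite coupling simply deletes an end site. In all three cases every connected component of the graph of $W$ meets both $A$ and $B$.

\section{Vacuum Structure and Entanglement Spectrum}

The vacuum is $\Psi_0\propto\exp(-\frac12\phi^T\Omega\phi)$, with $\Omega=\sqrt K$. Its restriction $\rho_A$ is unitarily equivalent to a product of thermal oscillators with Boltzmann ratios $e^{-2y_j}$, where $\coth^2y_j$ are the eigenvalues of $(\Omega^{-1})_{AA}\Omega_{AA}$ \cite{sorkin,ch}. The numbers $\mu_j=1/\sinh^2y_j$, ordered as $\mu_1\ge\mu_2\ge\dots\ge0$, are thus the eigenvalues of
\begin{equation}
M=(\Omega^{-1})_{AA}\,\Omega_{AA}-1=(\Omega^{-1})_{AB}\,(-\Omega)_{BA}.
\label{M}
\end{equation}
When $v$ grows $\Omega$ increases and $\Omega^{-1}$ decreases, so operator inequalities do not decide how $M$ changes. We shall use its minors instead.

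Fix $W$. The potentials $v$ with $K>0$ form a convex set. Let $\CC$ be the class of non-negative functions on this set which are non-increasing in each $v_i$ and log-convex, i.e.
\[
f(\gamma v+(1-\gamma)v')\le f(v)^\gamma f(v')^{1-\gamma},\qquad 0<\gamma<1 .
\]
This class is closed under products, positive powers, maxima, pointwise limits and, by H\"older's inequality, sums. The basic result is the following.

\medskip
\emph{For any ring, any set $A$ of consecutive sites and any $k\le|A|$,}
\begin{equation}
\mu_1\mu_2\cdots\mu_k\in\CC .
\label{main}
\end{equation}

The proof starts by writing $\Omega$ as the response matrix of a planar network. We discretise the Euclidean time which prepares the vacuum, with step $\eta$, and consider the form
\begin{equation}
\sum_{r=0}^{n}\Big(\eta^{-1}\big|\phi^{(r+1)}-\phi^{(r)}\big|^2+\eta\,\phi^{(r)T}K\phi^{(r)}\Big),\qquad \phi^{(n+1)}=0 .
\end{equation}
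Its matrix $T$ is positive definite. The off-diagonal entries are non-positive and independent of $v$, and the diagonal entries are $\eta v_i$ plus a constant. The graph of $T$ can be drawn in a disc as concentric rings, with the layer $r=0$ on the boundary circle.

Let $\Lambda_n$ be the Schur complement of $T$ on this layer, so that $\Lambda_n^{-1}$ is the corresponding block of $T^{-1}$. Eliminating one layer at a time gives
\[
\Lambda_0=\eta K+\eta^{-1},\qquad \Lambda_{n+1}=\eta K+\Lambda_n(1+\eta\Lambda_n)^{-1}.
\]
On each eigenspace of $K$ this sequence decreases to the positive root of $\Lambda^2=K(1+\eta\Lambda)$. Hence
\begin{equation}
\Omega=\lim_{\eta\to0}\,\lim_{n\to\infty}\Lambda_n .
\label{lim}
\end{equation}

We need two properties of $T$. Write $T_V$ for its principal submatrix on a vertex set $V$. The first property is
\begin{equation}
\frac{\det T_{V'}}{\det T_V}\in\CC\qquad\text{for }V'\subset V .
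\label{ratio}
\end{equation}
It suffices to remove one vertex $x$, in which case the ratio is $(T_V^{-1})_{xx}$. Split $T_V=d-w$ into diagonal and off-diagonal parts. The symmetric matrix $d^{-1/2}wd^{-1/2}$ has non-negative entries and all its eigenvalues lie below one. By the Perron--Frobenius theorem its spectral radius is less than one, so $T_V^{-1}=\sum_{j\ge0}(d^{-1}w)^jd^{-1}$. The entries of $d^{-1}$ and $w$ belong to $\CC$, and (\ref{ratio}) follows.

The second property is the path expansion behind the total positivity of planar networks \cite{cim,fomin}. Let $I=(i_1,\dots,i_k)$, $J=(j_1,\dots,j_k)$ and $X$ be disjoint sets of vertices. The minor with rows $(I,X)$ and columns $(J,X)$ satisfies
\begin{equation}
(-1)^k\det T_{(I,X),(J,X)}=\sum_P\sgn(P)\,w(P)\,\det T_{X\setminus P}.
\label{paths}
\end{equation}
Here $P$ runs over the families of $k$ vertex-disjoint simple paths from $I$ to $J$ with intermediate vertices in $X$. The sign is that of the induced pairing of $I$ with $J$, and $w(P)\ge0$ is the product of $-T_{xx'}$ over the edges of $P$.

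To verify (\ref{paths}), identify $j_s$ with $i_s$ and decompose each permutation in the determinant into cycles. The cycles which avoid $I$ sum to $\det T_{X\setminus P}$. A cycle with $e$ edges which meets $I$ is a concatenation of paths of $P$. It has signature $(-1)^{e-1}$ and its entries supply a sign $(-1)^e$, so it contributes $-1$. The product of these signs is $(-1)^k\sgn(P)$.

Now label the boundary layer cyclically, with $A$ before $B$. Take $i_1<\dots<i_k$ in $A$ and $j_1>\dots>j_k$ in $B$. Two paths in a disc with interlaced endpoints must meet. Every family $P$ therefore joins $i_s$ to $j_s$, and $\sgn(P)=1$.

Let $X_1$ be the set of vertices with $r\ge1$, and $X_2$ the set of all vertices outside $I\cup J$. The formulas of Schur and Jacobi give
\[
\det(-\Lambda_n)_{IJ}=(-1)^k\frac{\det T_{(I,X_1),(J,X_1)}}{\det T_{X_1}},\qquad
\det(\Lambda_n^{-1})_{IJ}=(-1)^k\frac{\det T_{(I,X_2),(J,X_2)}}{\det T}.
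\]
By (\ref{ratio}) and (\ref{paths}) both minors belong to $\CC$. By (\ref{lim}) so do $\det(-\Omega)_{IJ}$ and $\det(\Omega^{-1})_{IJ}$. The Cauchy--Binet formula applied to (\ref{M}) then shows that every minor of $M$ is in the class,
\begin{equation}
\det M_{II'}=\sum_{J\subset B,\ |J|=k}\det(\Omega^{-1})_{IJ}\,\det(-\Omega)_{I'J}\in\CC .
\end{equation}
These minors are the entries of the exterior power $\wedge^kM$. Its eigenvalues are non-negative and the largest is $\mu_1\cdots\mu_k$. As in Kingman's theorem on the spectral radius \cite{kingman},
\[
\mu_1\cdots\mu_k=\lim_{j\to\infty}\big[\Tr(\wedge^kM)^j\big]^{1/j}\in\CC ,
\]
which proves (\ref{main}).

\section{Entanglement Entropy}

The R\'enyi entropy $S_\alpha=(1-\alpha)^{-1}\log\Tr\rho_A^\alpha$ is a sum over the thermal oscillators,
\begin{equation}
S_\alpha=\sum_jf_\alpha(\log\mu_j),\qquad
f_\alpha(\lambda)=\frac1{\alpha-1}\log\frac{2\sinh\alpha y}{(2\sinh y)^\alpha},\qquad e^\lambda=\frac1{\sinh^2y}.
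\end{equation}
The von Neumann entropy $S_1$ and the min-entropy $S_\infty$ are obtained as limits. Using $dy/d\lambda=-\frac12\tanh y$ we find
\begin{equation}
f_\alpha'=\frac{\alpha}{2(\alpha-1)}\left(1-\frac{\tanh y}{\tanh\alpha y}\right),\qquad
f_1'=\frac y{\sinh2y},\qquad f_\infty'=\frac{1-\tanh y}2 .
\label{fprime}
\end{equation}
The logarithmic derivative of $\tanh y/\tanh\alpha y$ is $2/\sinh2y-2\alpha/\sinh2\alpha y$. It has the sign of $\alpha-1$, because $u/\sinh u$ is decreasing. All the functions (\ref{fprime}) therefore have a negative derivative in $y$, which means that $f_\alpha''>0$. Since $f_\alpha$ and $f_\alpha'$ vanish at $\lambda=-\infty$,
\begin{equation}
S_\alpha=\int_{-\infty}^\infty f_\alpha''(\lambda)\,E_\lambda\,d\lambda ,
\label{rep}
\end{equation}
where
\[
E_\lambda=\sum_j\max(\log\mu_j-\lambda,0)=\log\max_{k\ge0}\big(e^{-k\lambda}\mu_1\cdots\mu_k\big).
\]
This is the usual device of majorization theory \cite{olkin}. By (\ref{main}) each $E_\lambda$ is convex and non-increasing in $v$, and hence so is $S_\alpha$.

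The decrease is strict. Suppose that raising $v_p$ leaves $S_\alpha$ unchanged. Since $f''_\alpha>0$ and $E_\lambda$ is continuous in $\lambda$, every $E_\lambda$ is unchanged, and so is $\Tr M=\int e^\lambda E_\lambda\,d\lambda$. On the other hand, with $G^\kappa=(K+\kappa^2)^{-1}$,
\begin{equation}
\Tr M=\frac4{\pi^2}\sum_{i\in A,\,j\in B}\ \int_0^\infty G^\kappa_{ij}\,d\kappa\int_0^\infty\kappa^2G^\kappa_{ij}\,d\kappa,
\qquad \frac{\partial G^\kappa_{ij}}{\partial v_p}=-G^\kappa_{ip}G^\kappa_{pj}.
\end{equation}
The Neumann series shows that $G^\kappa_{ij}$ is positive when $i$ and $j$ are connected and zero otherwise. If the component of $p$ meets $A$ and $B$, then $\Tr M$ decreases strictly, a contradiction. With the reductions of section 2 we arrive at the second law.

\medskip
\emph{In cases a), b) and c), for every $0<\alpha\le\infty$ and at any volume and lattice spacing, $S_\alpha$ is jointly convex in $m^2$ and the finite couplings $h_i$, and strictly decreasing in each of them. In particular it decreases strictly along every trajectory of (\ref{flow}) which is not a fixed point.}
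\medskip

The loss of entanglement can also be bounded from below. From (\ref{fprime}) we have $f_2'=1/(2\cosh^2y)$ and
\[
\sinh^2(2y)\,\frac d{dy}\Big(f_1'-\frac23f_2'\Big)=\sinh2y-2y\cosh2y+\frac{8\sinh^3y}{3\cosh y}.
\]
The right hand side vanishes at $y=0$, and its derivative is at most $8\sinh y\,(\sinh y-y\cosh y)\le0$. Thus $f_1''\ge\frac23f_2''$, and (\ref{rep}) gives
\begin{equation}
-\frac{\partial S_1}{\partial h_i}\ \ge\ -\frac23\frac{\partial S_2}{\partial h_i}=\frac23\int_{-\infty}^\infty G^{(2)}(p_\tau,p_\tau')\,d\tau .
\label{grad}
\end{equation}
Here $G^{(2)}$ is the propagator on the two-sheeted replica surface, and $p_\tau,p'_\tau$ are the two copies at time $\tau$ of the point which carries $h_i$. The equality follows by differentiating $S_2=-\log(Z_2/Z_1^2)$, because the one-sheeted propagator is $G^{(2)}(p,p)+G^{(2)}(p,p')$.

The points $p_\tau$ and $p'_\tau$ stay a finite distance apart as $\epsilon\to0$, and the continuum propagator between them is positive. The dependence on the boundary condition is therefore a finite effect which survives the removal of the cut-off. At the Neumann and Dirichlet fixed points such a dependence for detached intervals was computed in \cite{estienne}.

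Some restriction on the interval is necessary when $Q$ couples the two ends. Take $Q=h(\varphi(0)+\varphi(L))^2$ and the interval $(0,l)$. The flow ends at antiperiodic conditions, which create a second entangling point. By the standard conformal formulas \cite{calcar} the coefficient of $\log(1/\epsilon)$ rises from $1/6$ to $1/3$, so this entropy cannot decrease along the whole trajectory.

\section{Boundary Entropy}

Let us now take $m=0$, the half-line with $\varphi'(0)=h\varphi(0)$, and the interval $(0,l)$. The running boundary entropy, measured from its Dirichlet value, is
\begin{equation}
s_\alpha(\xi)=S_\alpha(h)-S_\alpha(\infty),\qquad\xi=2hl .
\end{equation}
For $\alpha=1$ it is the entropic $g$-function of \cite{cst}. Crossovers of this kind have mostly been studied numerically or through form factor expansions \cite{cst,saleur}. The second R\'enyi entropy is known exactly for the Ising flow \cite{cornfeld}, and the modular Hamiltonian with Robin conditions has been investigated numerically \cite{minz}.

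The entropies are determined by $D(a)=\det(1+M\sin^2\pi a)$:
\begin{equation}
S_n=\frac1{2(n-1)}\sum_{k=1}^{n-1}\log D\Big(\frac kn\Big),\qquad
S_1=\frac\pi2\int_0^\infty\frac{\log D(\frac12+i\sigma)}{\cosh^2\pi\sigma}\,d\sigma ,
\label{SD}
\end{equation}
for $n=2,3,\dots$ Both identities hold mode by mode. The first uses $1+\mu\sin^2\pi a=|1-e^{2\pi ia-2y}|^2/(1-e^{-2y})^2$, and the second is elementary in the variable $\tanh\pi\sigma$.

The same factorisation shows that $1/D(a)$ is the vacuum expectation value of $e^{2\pi iaq_A}$ for a complex field with charge $q_A$ in $A$. It is thus the normalised partition function of a complex field $\Phi$ with monodromy $e^{2\pi ia}$ around the entangling point. In this section we work directly in the continuum. As usual \cite{ch}, the entropies are then defined by (\ref{SD}) with the twisted functional determinant, which is analytic for $0<{\rm Re}\,a<1$. We do not estimate the convergence of the lattice entropies to these values.

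For $0<a<1$ we have the finite expression
\begin{equation}
\partial_h\log D(a)=\int d\tau\,\big[G_a-G_0\big](\tau,\tau),
\label{dh}
\end{equation}
where $G_a$ is the twisted propagator between boundary points. Map the half-plane to the unit disc by $w=(x+i\tau-l)/(x+i\tau+l)$ and put the cut along $0\le w\le1$. On the boundary $w=e^{i\vartheta}$ and $|d\tau|=2l\,d\vartheta/|1-e^{i\vartheta}|^2$. The harmonic extensions of the modes $e^{i(n+a)\vartheta}$ have Dirichlet integrals $2\pi|n+a|$. We absorb the Jacobian by writing the boundary field as
\[
\Phi=(e^{-i\vartheta}-1)\sum_{n\in\mathbb Z}c_n\,e^{i(n+a)\vartheta}.
\]
Then $\int|\Phi|^2d\tau=4\pi l\sum|c_n|^2$, and the boundary action divided by $2\pi$ is
\begin{equation}
\sum_{n\in\mathbb Z}\Big(|n+a|\,|c_{n+1}-c_n|^2+\xi\,|c_n|^2\Big)\equiv\big(c,({\cal J}_a+\xi)\,c\big).
\end{equation}
The bases used for $a$ and for $0$ differ by the smooth phase $e^{ia\vartheta}$. It does not affect the coincidence limit in (\ref{dh}), since the propagators are only logarithmically singular. Hence
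\begin{equation}
\partial_\xi\log D(a)=\Tr\big[({\cal J}_a+\xi)^{-1}-({\cal J}_0+\xi)^{-1}\big].
\label{tr}
\end{equation}

The Jacobi matrix ${\cal J}_a$ can be solved with Tricomi's confluent hypergeometric function $U$. Put $q=u/(1+u)$ and define
\begin{align*}
Y_b&=\xi\int_0^\infty e^{-\xi u}q^b\,du=\Gamma(b+1)\,U(b,0,\xi) &&(b>-1),\\
z_b&=\int_0^\infty e^{-\xi u}q^{b-1}(1-q)\,du &&(b>0).
\end{align*}
Since $dq/du=(1-q)^2$, they satisfy
\begin{equation}
\xi z_b=Y_{b-1}-Y_b,\qquad Y_b=b\,(z_b-z_{b+1}).
\label{rec}
\end{equation}

Deleting the site $0$ splits ${\cal J}_a$ into $H_a\oplus H_{1-a}$, where $H_b$ has the form $\sum_{n\ge0}(n+b)|c_{n+1}-c_n|^2$ with $c_0=0$. By (\ref{rec}), $c_n=z_{n+b}$ is the decaying solution of the difference equation of $H_b+\xi$. Let $R_b=(H_b+\xi)^{-1}$, let ${\cal G}_a$ be the $00$ entry of $({\cal J}_a+\xi)^{-1}$, and put $\zeta_b=bz_b$, with $\zeta_0=1$. The decaying solution gives
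\begin{equation}
(R_b)_{11}=\frac{\zeta_{b+1}}{(b+1)\,\zeta_b},\qquad
\frac1{{\cal G}_a}=\xi+\frac{Y_a}{z_a}+\frac{Y_{1-a}}{z_{1-a}},\qquad {\cal G}_0=\zeta_1 .
\label{green}
\end{equation}
Deleting a site $p$ lowers a resolvent $R$ by a rank one operator of trace $(R^2)_{pp}/R_{pp}=-\partial_\xi\log R_{pp}$. We claim that
\begin{equation}
\Tr(R_0-R_b)=u_b\equiv-\partial_\xi\log\zeta_b ,\qquad b\ge0 .
\label{half}
\end{equation}

Indeed, deleting the first site of $H_b$ gives $H_{b+1}$ shifted by one site. The shift does not contribute to the trace, because $(R_b)_{nn}\le(\xi n)^{-1/2}\to0$. This bound follows from $|c_n|^2\le2\|c\|\,(\sum_{j\ge n}|c_{j+1}-c_j|^2)^{1/2}$. Thus $\Tr(R_b-R_{b+1})=u_{b+1}-u_b$. The two sides of (\ref{half}) therefore agree at the integers and differ by a periodic function.

Both sides increase with $b$. For the left side this holds because $H_b$ increases. The right side is the mean of $u$ for the weight which defines $z_b$, and it increases because $q$ increases with $u$. The periodic function is thus bounded in modulus by $u_{n+1}-u_n$ for every $n$. An integration by parts gives $\xi\langle u+u^2\rangle=b+u_b$ for the same weight, so $u_n=O(\sqrt n)$. The increments then have infimum zero, which proves (\ref{half}).

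Deleting the site $0$ in both terms of (\ref{tr}) and using (\ref{rec})--(\ref{half}), we obtain
\[
\partial_\xi\log D(a)=\partial_\xi\log\frac{{\cal G}_0\,\zeta_a\,\zeta_{1-a}}{{\cal G}_a\,\zeta_1}
=\partial_\xi\log\frac{Y_{a-1}Y_{-a}-Y_aY_{1-a}}{\xi}.
\]
For large $\xi$ one has $Y_b\sim\Gamma(b+1)\,\xi^{-b}$. The ratio of $D(a)$ to its Dirichlet value is therefore
\begin{equation}
F_a(\xi)=\frac{\sin\pi a}{\pi\xi}\,\big(Y_{a-1}Y_{-a}-Y_aY_{1-a}\big).
\label{F}
\end{equation}
Rescaling $u$ in the definition of $Y_b$ gives $\xi Y_b'=b(Y_{b+1}-Y_b)$. For $b>0$ this equals $b(Y_b-Y_{b-1})+\xi Y_b$, by (\ref{rec}). We use the first form in the first product of (\ref{F}) and the second form in the other one. The result is
\[
\xi F_a'=-\frac2\pi\sin(\pi a)\,Y_aY_{1-a}=-2a(1-a)\,U(a,0,\xi)\,U(1-a,0,\xi).
\]
We integrate this equation with $F_a(\infty)=1$ and insert it in (\ref{SD}).

\medskip
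\emph{The entropic $g$-function of the Robin flow is}
\begin{equation}
s_1(\xi)=\frac\pi2\int_0^\infty\frac{d\sigma}{\cosh^2\pi\sigma}\,
\log\left[1+\Big(\frac12+2\sigma^2\Big)\int_\xi^\infty\Big|U\Big(\frac12+i\sigma,0,x\Big)\Big|^2\,\frac{dx}x\right].
\label{exact}
\end{equation}

The bound $|Y_{1/2+i\sigma}|\le Y_{1/2}$ gives $0\le F_{1/2+i\sigma}-1\le(F_{1/2}-1)\cosh\pi\sigma$, so the integral converges. It is manifestly decreasing in $\xi$, as section 4 requires. All integer R\'enyi entropies follow from (\ref{SD}) and (\ref{F}). For instance, $Y_{-1/2}\mp Y_{1/2}=\xi e^{\xi/2}K_{0,1}(\xi/2)$ in terms of modified Bessel functions, so that
\begin{equation}
s_2=\frac12\log\left[\frac{2hl}\pi\,e^{2hl}K_0(hl)\,K_1(hl)\right].
\end{equation}

The two ends of the flow provide independent checks. From $U(b,0,x)\sim x^{-b}$ at large $x$ and $U(b,0,0)=1/\Gamma(b+1)$ we get
\begin{equation}
s_1\simeq\frac1{6hl}\quad(hl\to\infty),\qquad
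s_1\simeq\frac12\log\Big(\frac e\pi\log\frac1{hl}\Big)\quad(hl\to0).
\end{equation}
The first limit is the change in $\frac16\log l$ caused by moving a Dirichlet wall back a distance $1/h$, which is how a Robin wall acts on long waves.

For the second, a field on a circle of circumference $\ell$ has $\log(g_N/g_D)=\log\ell-\frac12\log2\pi$, where $\log\ell$ is the entropy of its uniformly distributed zero mode. Here that mode is Gaussian with variance $\pi^{-1}\log(1/hl)$. Replacing $\log\ell$ by the entropy of this Gaussian reproduces the second limit, including its constant.

\section{Conclusions}

The entropic $g$-theorem derives irreversibility from relativity and from inequalities special to the von Neumann entropy. For a free scalar field there is a second mechanism, the planarity of the Euclidean region which prepares the vacuum. It makes every product $\mu_1\cdots\mu_k$ monotone and log-convex in the local potentials, and so controls all R\'enyi entropies at once.

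This turns the second law proposed in \cite{amc} for the entanglement entropy into a theorem along the whole flow and in finite volume. The centred interval obeys it strictly, for every boundary condition with a normalizable vacuum. On the half-line the loss of entanglement is given exactly by (\ref{exact}).

The proof of (\ref{main}) uses neither conformal nor translation invariance, and it applies equally to position dependent masses and to disordered chains. The second law also holds for slabs parallel to the plates of a Casimir cavity in any dimension, since with periodic transverse directions each transverse mode is a chain of the form (\ref{lattice}).

Two questions remain open. We have not shown that each $\mu_j$ decreases separately, which would imply for this model the majorization of density matrices suggested in \cite{zhou}. Also, unlike the theorems of \cite{cst,harper}, our argument needs a Gaussian vacuum, and we do not know whether its conclusions survive a bulk self-interaction.

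\begin{thebibliography}{99}

\bibitem{amc} M. Asorey and J. M. Mu\~noz-Casta\~neda, \emph{Vacuum structure and boundary renormalization group}, J. Phys. {\bf A 41} (2008) 164043

\bibitem{affleck} I. Affleck and A. W. W. Ludwig, Phys. Rev. Lett. {\bf 67} (1991) 161

\bibitem{friedan} D. Friedan and A. Konechny, Phys. Rev. Lett. {\bf 93} (2004) 030402

\bibitem{cuomo} G. Cuomo, Z. Komargodski and A. Raviv-Moshe, Phys. Rev. Lett. {\bf 128} (2022) 021603

\bibitem{cst} H. Casini, I. Salazar Landea and G. Torroba, JHEP {\bf 10} (2016) 140

\bibitem{harper} J. Harper, H. Kanda, T. Takayanagi and K. Tasuki, Phys. Rev. Lett. {\bf 133} (2024) 031501

\bibitem{zhou} H.-Q. Zhou, T. Barthel, J. O. Fj{\ae}restad and U. Schollw\"ock, Phys. Rev. {\bf A 74} (2006) 050305

\bibitem{latorre} J. I. Latorre, C. A. L\"utken, E. Rico and G. Vidal, Phys. Rev. {\bf A 71} (2005) 034301

\bibitem{arias} R. Arias, G. Di Giulio, E. Keski-Vakkuri and E. Tonni, arXiv:2301.02117

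\bibitem{swingle} B. Swingle, arXiv:1307.8117

\bibitem{berthiere} C. Berthiere and S. N. Solodukhin, arXiv:1604.07571

\bibitem{amc2} M. Asorey and J. M. Mu\~noz-Casta\~neda, Nucl. Phys. {\bf B 874} (2013) 852

\bibitem{sorkin} L. Bombelli, R. K. Koul, J. Lee and R. Sorkin, Phys. Rev. {\bf D 34} (1986) 373

\bibitem{ch} H. Casini and M. Huerta, J. Phys. {\bf A 42} (2009) 504007

\bibitem{cim} E. B. Curtis, D. Ingerman and J. A. Morrow, Linear Algebra Appl. {\bf 283} (1998) 115

\bibitem{fomin} S. Fomin, Trans. Amer. Math. Soc. {\bf 353} (2001) 3563

\bibitem{kingman} J. F. C. Kingman, Quart. J. Math. {\bf 12} (1961) 283

\bibitem{olkin} A. W. Marshall and I. Olkin, \emph{Inequalities: Theory of Majorization and its Applications}, Academic Press (1979)

\bibitem{estienne} B. Estienne, Y. Ikhlef, A. Rotaru and E. Tonni, arXiv:2308.00614

\bibitem{calcar} P. Calabrese and J. Cardy, J. Stat. Mech. (2004) P06002

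\bibitem{saleur} H. Saleur, P. Schmitteckert and R. Vasseur, arXiv:1305.1482

\bibitem{cornfeld} E. Cornfeld and E. Sela, arXiv:1705.04181

\bibitem{minz} C. Minz and E. Tonni, arXiv:2512.04659

\end{thebibliography}
\end{document}
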